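\documentclass[11pt]{article}
\usepackage[hmargin=2.5cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pr}[1]{|#1^{\otimes k}\rangle\langle #1^{\otimes k}|}

\title{On uniqueness for hierarchy equations of Gross-Pitaevskii type under a single energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The principle of Ammari, Liard and Rouffort transfers uniqueness from a gauge invariant initial value problem to its hierarchy equation. It requires a Sobolev bound of size $R^{2k}$ on the $k$-th marginal, for every $k$. We replace this requirement by an integrability condition and turn the principle into an equivalence. For the cubic Gross-Pitaevskii hierarchy in $\R^3$, we then prove that a bound on the first marginal suffices:
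\begin{itemize}
\item[(i)] \emph{A condensate, or a countable mixture of condensates, gives rise to at most one solution with bounded kinetic energy per particle, whatever the sign of the interaction.}
\item[(ii)] \emph{In the repulsive case, an arbitrary initial datum gives rise to at most one solution whose first marginal is bounded at regularity $H^{s_0}$, where $s_0=(3+\sqrt{33})/8<1.1$.}
\end{itemize}
The main step is a weak-strong uniqueness theorem for the cubic Schr\"odinger equation in classes which are supercritical for the scaling. No energy inequality is assumed. For arbitrary mixtures, the case $s=1$ is left open.
\end{abstract}

\tableofcontents

\section{Introduction}

In the limit of many particles, the reduced density matrices of a dilute Bose gas in $\R^3$ are governed by the Gross-Pitaevskii hierarchy,
\begin{equation}\label{GP}
i\partial_t\gamma^{(k)}=\sum_{j=1}^k[-\Delta_j,\gamma^{(k)}]+\lambda\sum_{j=1}^k\Tr_{k+1}[\delta_{j,k+1},\gamma^{(k+1)}]\,,\qquad k\in\N\,.
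\end{equation}
Here $\lambda\in\R$, and $\delta_{j,k+1}$ is the contact interaction between the particles $j$ and $k+1$. A condensate $\gamma^{(k)}=\pr{u}$ solves \eqref{GP} when $u$ solves
\begin{equation}\label{NLS}
i\partial_tu=-\Delta u+\lambda|u|^2u\,.
\end{equation}
The last step in the derivation of \eqref{NLS} by the BBGKY method is to show that \eqref{GP} has no other solution with the same initial datum.

Erd\H{o}s, Schlein and Yau \cite{ESY} proved this under the a priori condition
\begin{equation}\label{allk}
\exists R>0\,,\quad\forall k\in\N\,,\qquad \sup_t\Tr\big[(A^s)^{\otimes k}\gamma_t^{(k)}\big]\le R^{2k}\,,
\end{equation}
with $A=1-\Delta$ and $s=1$. Klainerman and Machedon \cite{KM} worked with space-time bounds on all the marginals. Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} brought in the quantum de Finetti theorem, and Hong, Taliaferro and Xie \cite{HTX} reached any $s>1/2$ in \eqref{allk}. Ammari, Liard and Rouffort \cite{ALR} showed that, for any gauge invariant equation, uniqueness of solutions bounded at regularity $s$ implies uniqueness for the hierarchy in the class \eqref{allk}. Chen, Holmer and Shen \cite{CHS} recently applied this principle to the quintic hierarchy, again under \eqref{allk}.

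For repulsive interactions, the conservation of the many-body energy gives directly only the case $k=1$ of \eqref{allk},
\begin{equation}\label{energy}
E:=\sup_t\Tr\big[(1-\Delta)\gamma_t^{(1)}\big]<\infty\,.
\end{equation}
The other cases rest on separate higher order energy estimates. It is therefore natural to ask whether \eqref{energy} alone determines the solution. The closest work is that of Rouffort \cite{Rou}, who derives mean field equations under such a bound. He treats interactions dominated by the kinetic energy, which excludes \eqref{GP}, and his theorem assumes uniqueness for the limit equation in a class of the type
\begin{equation}\label{leray}
L^\infty_tL^2\cap L^2_tH^1\,.
\end{equation}
For \eqref{NLS} in $\R^3$ this class is half a derivative below scaling, since the invariant norms are those of $L^\infty_t\dot H^{1/2}$ and $L^2_t\dot H^{3/2}$. The known unconditional uniqueness theorems go down to $C_t\dot H^{1/2}$, a case settled by Luo and Zheng \cite{LZ}. The relative energy method of Struwe \cite{Str} needs an energy inequality for each solution, which \eqref{energy} does not provide.

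Our results can be summarized as follows.
\begin{itemize}
\item \emph{Uniqueness principle}: We remove \eqref{allk} from the principle of \cite{ALR} and obtain a necessary and sufficient condition. An example shows that this cannot be done without enlarging the uniqueness class of the initial value problem.
\item \emph{Supercritical uniqueness}: We prove weak-strong uniqueness for \eqref{NLS} in the class \eqref{leray}, with a time weight that depends only on the initial datum.
\item \emph{Gross-Pitaevskii hierarchy}: We deduce that \eqref{energy} suffices for a class of initial data which contains all condensates.
\end{itemize}
The first point refines known transport arguments \cite{Amb,ALR,Rou,AFS}. The substance of the article lies in the other two, which to our knowledge are new. The convergence of the BBGKY hierarchy is not considered.

\subsection{Preliminaries}

\emph{Notations}: Let $\Z_0$ be a separable complex Hilbert space, with scalar product antilinear on the left, and let $A\ge c>0$ be self-adjoint. The scale $\Z_\tau$ is defined by the norms $\|A^{\tau/2}x\|_{\Z_0}$. The closed unit ball $X_1$ of $\Z_0$ carries the weak topology, so it is compact and metrizable. We write $I=[0,T]$, and $e_t(u)=u(t)$ for $u\in\mathscr C(I,X_1)$. Negative times are treated in the same way.

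\medskip\noindent
\emph{Symmetric hierarchies}: As in \cite{ALR}, we consider the set $\mathscr H$ of sequences
\[
\gamma^{(k)}=\int_{X_1}\pr{x}\,d\mu(x)\,,\qquad k\in\N\,,
\]
where $\mu$ is a $U(1)$-invariant probability measure on $X_1$. By the weak quantum de Finetti theorem \cite{AN,LNR}, $\mathscr H$ contains all weak-$*$ limits of reduced density matrices of bosonic states. The measure $\mu$ is unique, and weak-$*$ convergence of all the $\gamma^{(k)}$ is equivalent to narrow convergence of $\mu$ \cite[Prop.~2.3 and 2.9]{ALR}. Moreover,
\[
\Tr[(A^s)^{\otimes k}\gamma^{(k)}]=\int\|x\|_{\Z_s}^{2k}\,d\mu\,.
\]

\medskip\noindent
\emph{Hierarchy equations}: Let $\sigma\ge0$ and let $v:I\times X_1\to\Z_{-\sigma}$ be a Borel field with $v(t,e^{i\theta}x)=e^{i\theta}v(t,x)$. A field defined only on some $\Z_s$ is extended by zero. The hierarchy equation of \cite{ALR} is
\begin{equation}\label{hier}
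\gamma_t^{(k)}=\gamma_0^{(k)}+\sum_{j=1}^k\int_0^t\!\int\Big(\big|x^{\otimes j-1}\otimes v(\tau,x)\otimes x^{\otimes k-j}\big\rangle\big\langle x^{\otimes k}\big|+\text{adjoint}\Big)\,d\mu_\tau(x)\,d\tau\,.
\end{equation}
It is understood in the sense of quadratic forms on the vectors $y^{\otimes k}$, $y\in\Z_\sigma$. To specify a class of solutions we use a \emph{cost}, that is, a $U(1)$-invariant Borel function $\Theta:I\times X_1\to[0,\infty]$ with $\Theta\ge\|v\|_{\Z_{-\sigma}}$.

\begin{defn}
A $\Theta$-solution is a weak-$*$ continuous curve $t\in I\mapsto\gamma_t\in\mathscr H$ which satisfies $\int_I\int\Theta(t,x)\,d\mu_t\,dt<\infty$ and \eqref{hier}. A $\Theta$-trajectory is a curve $u\in\mathscr C(I,X_1)$ such that
\[
\int_I\Theta(t,u(t))\,dt<\infty\qquad\text{and}\qquad u(t)=u(0)+\int_0^tv(\tau,u(\tau))\,d\tau\quad\text{for all }t\in I\,.
\]
\end{defn}

\noindent
\emph{The cubic equation}: Here $\Z_0=L^2(\R^3)$, $A=1-\Delta$ and $\sigma=2$. We set $\U(t)=e^{it\Delta}$ and write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. We have $L^1\subset H^{-2}$ and
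\begin{equation}\label{GN}
\big\||x|^2x\big\|_1=\|x\|_3^3\le C\|x\|_2^{3/2}\|x\|_{H^1}^{3/2}\,.
\end{equation}
Hence $\Theta=C(1+\|x\|_{H^1}^2)$ is a cost for the field
\[
v(t,x)=-i\lambda\,\U(-t)\big(|\U(t)x|^2\,\U(t)x\big)\,,\qquad x\in H^1\cap X_1\,.
\]
With this field, \eqref{hier} is \eqref{GP} in the interaction representation. A \emph{finite energy solution} of \eqref{GP} is a curve $\gamma_t$ satisfying \eqref{energy} and such that $\U(-t)^{\otimes k}\gamma_t^{(k)}\U(t)^{\otimes k}$ is a $\Theta$-solution.

A \emph{Leray-type solution} of \eqref{NLS} is a weakly continuous curve $u:I\to L^2$ which belongs to $L^2(I,H^1)$ and satisfies the Duhamel formula in $H^{-2}$.

We use the standard $H^1$ theory \cite[Sect.~4.4 and 6.1]{Caz}. Each $x\in H^1$ generates a strong solution $t\mapsto S_tx$, continuous from $[0,T^*(x))$ into $H^1$. It belongs to $L^q_{\rm loc}W^{1,r}$ whenever $\frac2q+\frac3r=\frac32$ and $q>2$. If $T^*(x)<\infty$, its $H^1$ norm tends to infinity at $T^*(x)$. If $\lambda\ge0$, it is global and bounded in $H^1$.

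Finally, $\M$ is the centered Hardy-Littlewood maximal operator in time, and functions on $I$ are extended by zero. We set
\[
\alpha_x(t)=\|\U(t)x\|_\infty\quad(t\in I)\,,\qquad s_0=\frac{3+\sqrt{33}}{8}=1.093\ldots
\]

\subsection{Highlighted results}

\begin{thm}[Uniqueness principle]\label{principle}
Let $\gamma$ be a $\Theta$-solution, with de Finetti measures $\mu_t$.
\begin{itemize}
\item[(i)] There is a probability measure $\eta$ on $\mathscr C(I,X_1)$, concentrated on $\Theta$-trajectories, such that $(e_t)_\sharp\eta=\mu_t$ for all $t\in I$.
\item[(ii)] The curve $\gamma$ is the only $\Theta$-solution with datum $\gamma_0$ if and only if, for $\mu_0$-a.e.~$x$, all $\Theta$-trajectories starting from $x$ give the same curve $t\mapsto|u(t)\rangle\langle u(t)|$.
\end{itemize}
\end{thm}

The uniqueness principle \cite[Thm.~1.4]{ALR} follows by taking $\Theta=\|v\|_{\Z_{-\sigma}}$ on the ball of radius $R$ of $\Z_s$ and $\Theta=\infty$ elsewhere. Under the hypothesis of that theorem, the growth in \eqref{allk} cannot be relaxed at all.

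\begin{prop}[Optimality]\label{optimal}
Let $A$ be unbounded, $0<s\le\sigma$ and $1\le R_k\to\infty$. There is a bounded, gauge invariant Borel field $v:\Z_s\to\Z_0$ with the following two properties. The equation $\dot u=v(u)$ has at most one solution in $L^\infty_t\Z_s$ for each initial condition. The equation \eqref{hier} has a nonzero solution on $[0,\frac12]$ with $\gamma_0=0$ and
\[
\sup_t\Tr[(A^s)^{\otimes k}\gamma_t^{(k)}]\le(CR_k)^{2k}\quad\text{for all }k\,.
\]
\end{prop}

In contrast, for \eqref{GP} all the bounds with $k\ge2$ can be dropped. This is our main result.

\begin{thm}[Gross-Pitaevskii hierarchy]\label{main}
Let $\lambda\in\R$. Let $\gamma$ be a finite energy solution of \eqref{GP} on $I$, and let $\mu_0$ be the de Finetti measure of $\gamma_0$. Then
\begin{equation}\label{formula}
\gamma_t^{(k)}=\int\pr{(S_tx)}\,d\mu_0(x)\qquad\text{for all }t\in I,\ k\in\N\,,
\end{equation}
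in each of the following cases.
\begin{itemize}
\item[(i)] $\gamma_0$ is a condensate, or a countable convex combination of condensates. In this case $T<T^*(x)$ holds automatically for $\mu_0$-a.e.~$x$.
\item[(ii)] There is $b\in L^2(I)$ such that $\mu_0$-a.e.~$x$ satisfies $T<T^*(x)$ and $\alpha_x\le C_x\,b$ a.e.~on $I$, for some finite $C_x$.
\item[(iii)] $\sup_t\Tr[(1-\Delta)^{s_0}\gamma_t^{(1)}]<\infty$, and $T<T^*(x)$ for $\mu_0$-a.e.~$x$.
\end{itemize}
The conditions on $T^*$ are void when $\lambda\ge0$.
\end{thm}

It rests on the following statement.

\begin{thm}[Supercritical uniqueness]\label{nls}
Let $\lambda\in\R$ and let $u$ be a Leray-type solution of \eqref{NLS} on $I$ with $u(0)=x\in H^1(\R^3)$. Assume one of the two conditions:
\begin{itemize}
\item[(a)] $\displaystyle\int_I\M\alpha_x(t)\,\|u(t)\|_{H^1}^2\,dt<\infty$;
\item[(b)] $x\in H^{s_0}$ and $u\in L^2(I,H^{s_0})$.
\end{itemize}
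Then $u(t)=S_tx$ for all $t\in I$ with $t<T^*(x)$.
\end{thm}

We do not know whether \eqref{formula} holds for every finite energy solution, with no condition on $\mu_0$. For $\lambda\ge0$, Proposition \ref{equiv} shows that this question amounts to removing the weight from (a).

\subsection{Examples}

\emph{Bounded free waves}: If $\hat x\in L^1$, for instance if $x\in H^s$ with $s>3/2$, then $\alpha_x$ is bounded. For such data, Theorem \ref{nls} gives uniqueness in the whole class \eqref{leray}. Likewise, the bound on $\alpha_x$ in Theorem \ref{main}(ii) holds with $b=1$ for any $\mu_0$ carried by such data.

\medskip\noindent
\emph{Moving condensates}: The function $\alpha_x$ is invariant under translations and Galilean boosts of $x$. So case (ii) covers any finite energy superposition of translates and boosts of one profile.

For example, let $\lambda\ge0$, fix a unit vector $x\in H^1$, and give its boost of momentum $(2^n,0,0)$ a weight proportional to $5^{-n}$. Then \eqref{formula} defines a finite energy solution, and it is the only one with this datum. Its second marginal satisfies $\Tr[A^{\otimes2}\gamma_0^{(2)}]=\infty$, and \eqref{allk} fails for every $s>0$.

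\medskip\noindent
\emph{The classical class}: We shall see that $\alpha_x\in L^3(I)$ for every $x\in H^1$. Thus (a) holds for all $u\in L^\infty(I,H^1)$, and Theorems \ref{principle} and \ref{nls} contain uniqueness in $\mathscr H$ under \eqref{allk} with $s=1$.

\section{The uniqueness principle}

\subsection{Probabilistic representation}

Call $f$ \emph{cylindrical} if it is a $\mathscr C^1$ function of finitely many coordinates $\Re\langle y,x\rangle$ with $y\in\Z_\sigma$. For such $f$, consider the Liouville identity
\begin{equation}\label{liou}
\int f\,d\mu_t-\int f\,d\mu_0=\int_0^t\!\int Df(x)[v(\tau,x)]\,d\mu_\tau\,d\tau\,.
\end{equation}
Testing \eqref{hier} on $y^{\otimes k}$ gives exactly \eqref{liou} for $f(x)=|\langle y,x\rangle|^{2k}$.

Let $\eta$ be a probability measure on $\Theta$-trajectories with finite mean cost. By the chain rule and Fubini's theorem, the curve
\begin{equation}\label{super}
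\gamma_t^{(k)}=\int\pr{u(t)}\,d\eta(u)
\end{equation}
is a $\Theta$-solution. Its de Finetti measure is the gauge average of $(e_t)_\sharp\eta$. We now prove that every $\Theta$-solution has this form.

\begin{proof}[Proof of Theorem \ref{principle}(i)]
By the gauge invariance of $\mu_t$ and $v$, neither side of \eqref{liou} changes if $f$ is replaced by its average over $U(1)$. The average of $(\Re\langle y,x\rangle)^n$ vanishes for odd $n$, and is a multiple of $|\langle y,x\rangle|^{n}$ for even $n$. So \eqref{liou} holds for powers of linear forms, and hence for all cylindrical polynomials. The coordinates are bounded on $X_1$, and $|\langle y,v\rangle|\le\|y\|_{\Z_\sigma}\Theta$. Approximation by polynomials in the $\mathscr C^1$ norm of a cube therefore gives \eqref{liou} for every cylindrical $f$.

Choose a sequence $(y_j)$ whose real span is dense in $\Z_\sigma$. The map $x\mapsto(\Re\langle y_j,x\rangle)_j$ identifies $X_1$ with a compact subset of $\R^\N$. Apply Theorem \ref{AT} with $c_j=\Re\langle y_j,v\rangle$ on $X_1$ and $c_j=0$ elsewhere. We obtain a measure $\eta$ with marginals $\mu_t$.

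Almost every path lies in $X_1$ at all rational times, and hence at all times. By Tonelli's theorem,
\[
\int\!\int_I\Theta(t,u(t))\,dt\,d\eta=\int_I\int\Theta\,d\mu_t\,dt<\infty\,,
\]
so almost every path has finite cost. Such a path satisfies the integral equation in each coordinate. Since the $y_j$ separate the points of $\Z_{-\sigma}$, it is a $\Theta$-trajectory.
\end{proof}

\subsection{Uniqueness and its converse}

\begin{proof}[Proof of Theorem \ref{principle}(ii)]
Assume the condition on trajectories. Represent two $\Theta$-solutions with datum $\gamma_0$ by measures $\eta$ and $\eta'$, and disintegrate both with respect to $e_0$. For $\mu_0$-a.e.~$x$, the integrand in \eqref{super} takes one and the same value on the two fibers. So the solutions coincide.

Conversely, assume that the condition fails. The $\Theta$-trajectories form a Borel subset of the Polish space $\mathscr C(I,X_1)$. For rational $t\in I$, for $y$ in a countable dense subset of $\Z_0$, and for $n\in\N$, let $B$ be the set of points $x$ from which start two $\Theta$-trajectories $u^1,u^2$ of cost at most $n$ with
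\[
|\langle y,u^1(t)\rangle|<|\langle y,u^2(t)\rangle|\,.
\]
These countably many sets cover the set where the condition fails. By Theorem \ref{JvN} they are measurable, so one of them has $\mu_0(B)>0$. By the same theorem, we can select $u^1_x,u^2_x$ measurably for $x\in B$. With $\eta$ as in (i), put
\[
\eta^i=1_{\{u(0)\notin B\}}\,\eta+\int_B\delta_{u^i_x}\,d\mu_0(x)\,,\qquad i=1,2\,.
\]
Through \eqref{super}, these measures define two $\Theta$-solutions with datum $\gamma_0$. They give different values to $\langle y,\gamma_t^{(1)}y\rangle$.
\end{proof}

\subsection{A counter-example}

\begin{proof}[Proof of Proposition \ref{optimal}]
Let $r_n=\inf_k2^{n/(4k)}R_k$. This sequence is nondecreasing, tends to infinity and satisfies $r_n^{2k}\le2^{n/2}R_k^{2k}$. Since $A$ is unbounded, we can choose vectors $f_0,f_1,\dots$ with bounded, pairwise disjoint spectral supports such that
\[
\|f_0\|_{\Z_0}=1\,,\qquad\|f_n\|_{\Z_0}\le2^{-n-1}\,,\qquad\|f_n\|_{\Z_s}=r_n\quad(n\ge1)\,.
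\]
Define $f(t)$ for $t>0$ by affine interpolation of the values $f(2^{-n})=f_n$, $n\ge1$, with $f=f_1$ on $[\frac12,\infty)$. Set $c(t)=tf_0+f(t)$ for $t>0$, and $c(t)=0$ for $t\le0$. The curve $c$ is Lipschitz in $\Z_0$ and lies in $X_1$ for $t\le\frac12$. Moreover,
\[
\lim_{t\downarrow0}\|c(t)\|_{\Z_s}=\infty\,,\qquad\int_0^{1/2}\|c\|_{\Z_s}^{2k}\,dt\le C^{2k}\sum_n2^{-n}r_n^{2k}\le(C'R_k)^{2k}\,.
\]
Let $v(e^{i\theta}c(t))=e^{i\theta}c'(t+)$ for $t>0$, and let $v=0$ at all other points.

The set $\Gamma=\{e^{i\theta}c(t):\theta,t\in\R\}$ is a continuous graph over the coordinate $\zeta=\langle f_0,x\rangle$, so it is closed. A solution which meets the complement of $\Gamma$ is therefore constant. A solution inside $\Gamma$ satisfies $\dot\zeta=\zeta/|\zeta|$ wherever $\zeta\ne0$, so it is either zero or of the form $e^{i\theta}c(\cdot-\tau)$. If it vanishes somewhere but not identically, it is not in $L^\infty_t\Z_s$. This proves the uniqueness claim.

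On the other hand, let $\eta$ be the law of $c(\cdot-\tau)$ with $\tau$ uniform in $[0,\frac12]$. Then \eqref{super} gives the required solution $\gamma_t^{(k)}=2\int_0^t\pr{c(\tau)}\,d\tau$.
\end{proof}

\section{Supercritical uniqueness for the cubic equation}

We prove Theorem \ref{nls}. After decreasing $T$, we may assume $T<T^*(x)$. We set $s=1$ in case (a) and $s=s_0$ in case (b), and write
\[
\phi(t)=S_tx\,,\quad w=u-\phi\,,\quad a(t)=\|\phi(t)\|_\infty\,,\quad\alpha=\alpha_x\,,\quad H(t)=1+\|u(t)\|_{H^s}^2\,.
\]
Thus $H\in L^1(I)$. Let $J=[t_0,t_1]\subset I$ be an interval with $w(t_0)=0$, and put
\[
\eps=\sup_{t\in J}\|w(t)\|_2\,,\qquad q(t)=1_J(t)\,\|w(t)\|_3^3\,.
\]
We assume $\eps>0$. The constants $C$ may depend on $\lambda$, $T$, $x$ and $\sup_I\|u\|_2$, but never on $J$ or $\eps$. In particular $\eps\le C$. On $J$ we have
\begin{equation}\label{duh}
w(t)=-i\lambda\int_{t_0}^t\U(t-\tau)G(\tau)\,d\tau\,,\qquad G=|u|^2u-|\phi|^2\phi\,.
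\end{equation}
By \eqref{GN}, both $q$ and $\|G\|_1$ belong to $L^{4/3}(J)$.

The proof has two steps. A mass identity bounds $\eps^2$ by $\int aq$, up to harmless terms. The inequality \eqref{GN} bounds $q$ only by a multiple of $\eps^{3/2}$, which does not give uniqueness. We then use the equation to raise this power to $\eps^2$.

For $\rho>0$ we write $P_\rho=e^{\rho\Delta}$, which is a contraction on every $L^p$. We also use the dispersive estimate $\|\U(t)f\|_p\le C|t|^{-3(\frac12-\frac1p)}\|f\|_{p'}$ for $p\ge2$.

\subsection{Regularity of the strong solution}

\begin{lem}\label{strong}
The functions $a$ and $\alpha$ belong to $L^3(I)$, and $\zeta(t)=\phi(t)-\U(t)x$ is bounded in $W^{1,4}$ on $I$. In particular $a\le C+\alpha$.
\end{lem}

\begin{proof}
The pair $(3,\frac{18}5)$ is Strichartz admissible and $W^{1,18/5}\subset L^\infty$. This gives the first claim. Next,
\[
\big\||\phi|^2\phi\big\|_{W^{1,4/3}}\le C\|\phi\|_8^2\|\phi\|_{H^1}\le Ca^{1/2}\|\phi\|_6^{3/2}\|\phi\|_{H^1}\le Ca^{1/2}\,.
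\]
Hence $\|\zeta(t)\|_{W^{1,4}}\le C\int_0^t(t-\tau)^{-3/4}a(\tau)^{1/2}\,d\tau$. This is bounded because $a^{1/2}\in L^6(I)$ and $t^{-3/4}\in L^{6/5}(I)$. Finally, $W^{1,4}\subset L^\infty$.
\end{proof}

\subsection{The mass of the difference}

The product $\bar wG$ need not be integrable. We therefore test the equation against a truncation of $w$, as in the theory of renormalized solutions of DiPerna and Lions \cite{DL}.

\begin{lem}\label{mass}
If $\int_Jaq<\infty$, then for all $t\in J$,
\begin{equation}\label{massid}
\Big|\,\frac12\|w(t)\|_2^2-\lambda\Im\int_{t_0}^t\!\int_{\R^3}\phi\,\bar w\,|w|^2\,\Big|\le C\eps^2\int_Ja^2\,.
\end{equation}
\end{lem}

\begin{proof}
For $R>0$ and $z\in\mathbb C$, let
\[
m(z)=(1+|z|^2/R^2)^{-1/2}\,,\qquad B(z)=R^2\big(m(z)^{-1}-1\big)\,,\qquad\beta(z)=m(z)z\,.
\]
Then $\beta$ is the real gradient of $B$. It is bounded and has a bounded continuous derivative. The curve $w_\rho=P_\rho w$ is absolutely continuous in $L^2$, with $\partial_tw_\rho=i\Delta w_\rho-i\lambda P_\rho G$. The chain rule and an integration by parts give
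\[
\int B(w_\rho(t))=\Im\int_{t_0}^t\!\int\Big(\nabla\overline{\beta(w_\rho)}\cdot\nabla w_\rho+\lambda\,\overline{\beta(w_\rho)}\,P_\rho G\Big)\,.
\]
As $\rho\to0$, we have $w_\rho(t)\to w(t)$ in $L^2$, $w_\rho\to w$ in $L^2(J,H^1)$ and $P_\rho G\to G$ in $L^1(J\times\R^3)$. Passing to a subsequence which converges almost everywhere, we obtain the same identity for $w$ and $G$.

Now let $R\to\infty$. The left side increases to $\frac12\|w(t)\|_2^2$. For the first term on the right,
\[
\big|\Im(\nabla\overline{\beta(w)}\cdot\nabla w)\big|=\big|\Im(\bar w\,\nabla m(w)\cdot\nabla w)\big|\le\min(1,|w|^2/R^2)\,|\nabla w|^2\,.
\]
Its integral tends to zero, since $w\in L^2(J,H^1)$. For the second term, write $G=|u|^2w+(|u|^2-|\phi|^2)\phi$. The first summand does not contribute, so
\[
\Im\big(\overline{\beta(w)}\,G\big)=m(w)\big(|w|^2+2\Re(\bar\phi w)\big)\Im(\phi\bar w)\,.
\]
This is dominated by the integrable function $a|w|^3+2a^2|w|^2$, and $m(w)\to1$. The estimate \eqref{massid} follows.
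\end{proof}

\subsection{A weighted estimate for the cubic term}

The next lemma is the key point. Luo and Zheng \cite{LZ} bound low frequencies in $L^\infty$ by the $L^1$ norm of the forcing and then interpolate, using that $w$ is small in $L^\infty_t\dot H^{1/2}$. We use the same two tools, but that norm may be infinite here. We cut instead at the frequency $\eps^{-2}$, which is fixed by the mass of $w$, and obtain a convolution inequality in time.

\begin{lem}\label{key}
For every measurable $g:I\to[0,\infty]$,
\begin{equation}\label{keyest}
\int_Jg\,q\le C\eps^2\int_J\M g\,\big(\M a+\eps^{4s-4}H\big)\,.
\end{equation}
\end{lem}

\begin{proof}
Split $G=G_1+G_2$, where
\[
G_1=|w|^2w+2\phi|w|^2+\bar\phi w^2\,,\qquad G_2=2|\phi|^2w+\phi^2\bar w\,.
\]
Let $w=w_1+w_2$ be the corresponding splitting of \eqref{duh}. For a parameter $0<\rho\le C$ to be chosen, we estimate on $J$ the three terms of
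\[
w=P_\rho w_2+P_\rho w_1+(1-P_\rho)w\,.
\]

\emph{The linear part.} We have $\|G_2\|_2\le3a^2\eps$ and $\|G_2\|_{3/2}\le3\|\phi\|_{12}^2\,\eps\le Ca\eps$. Since $a\in L^3$, it follows that
\begin{equation}\label{w2}
\|w_2(t)\|_2\le C\eps\,,\qquad\|w_2(t)\|_3\le C\eps\int_{t_0}^t(t-\tau)^{-1/2}a(\tau)\,d\tau\le C\eps\,.
\end{equation}
In particular $\|w_1(t)\|_2\le C\eps$.

\emph{Low frequencies.} Define
\[
k_\rho(t)=c\,\rho^{-1}(1+t^2/\rho^2)^{-3/4}\,,
\]
with $c$ such that $\int_\R k_\rho=1$. The kernel of $P_\rho\,\U(t)=e^{(\rho+it)\Delta}$ is bounded by
\[
(4\pi|\rho+it|)^{-3/2}=C\rho^{-1/2}k_\rho(t)\,.
\]
Moreover $\|G_1\|_1\le q+3a\eps^2$. Therefore
\begin{equation}\label{low}
\|P_\rho w_1\|_3^3\le\|w_1\|_2^2\,\|P_\rho w_1\|_\infty\le C\eps^2\rho^{-1/2}\,k_\rho*(q+\eps^2a)\,,
\end{equation}
with a constant which is valid for all $\rho>0$.

\emph{High frequencies.} Write $w=(u-\U(t)x)-\zeta$. The embedding $\dot H^{3/4}\subset L^4$ and the bound $1-e^{-r}\le r^{(s-3/4)/2}$ give
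\[
\|(1-P_\rho)(u-\U(t)x)\|_4\le C\rho^{(s-3/4)/2}H^{1/2}\,.
\]
By Lemma \ref{strong}, $\|(1-P_\rho)\zeta\|_4\le C\rho^{1/2}\|\nabla\zeta\|_4\le C\rho^{1/2}$, which obeys the same bound. From $\|f\|_3^3\le\|f\|_2\|f\|_4^2$ we deduce
\begin{equation}\label{high}
\|(1-P_\rho)w\|_3^3\le C\eps\,\rho^{s-3/4}H\,.
\end{equation}

\emph{Conclusion.} By \eqref{w2}--\eqref{high}, almost everywhere on $J$,
\[
q\le C_0\,\eps^2\rho^{-1/2}\,k_\rho*(q+\eps^2a)+C\eps^3+C\eps\,\rho^{s-3/4}H\,,
\]
where $C_0$ does not depend on $\rho$. Choose $\rho=4C_0^2\eps^4$ and write $k=k_\rho$. Recall that convolution with an even probability density, nonincreasing on $[0,\infty)$, is dominated by $\M$. Also $\eps^3\le C\eps^{4s-2}$, since $s\le5/4$. We obtain, almost everywhere on $\R$,
\[
q\le\tfrac12\,k*q+F\,,\qquad F=C\eps^2\big(\M a+\eps^{4s-4}H\big)1_J\,.
\]
Because $q\in L^1(\R)$, the remainder $2^{-n}k^{*n}*q$ tends to zero in $L^1$. Iteration thus yields
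\[
q\le\sum_{n\ge0}2^{-n}\,k^{*n}*F\,.
\]
For $n\ge1$, $k^{*n}$ is again an even probability density, nonincreasing on $[0,\infty)$. Indeed, such functions are superpositions of indicators of symmetric intervals, and the convolution of two such indicators is even and nonincreasing on $[0,\infty)$. Consequently,
\[
\int gq\le\sum_{n\ge0}2^{-n}\int(k^{*n}*g)\,F\le2\int\M g\;F\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{nls}}

Let $t_0$ be the largest time such that $w=0$ on $[0,t_0]$. It exists by weak continuity. Suppose that $t_0<T$. Then $\eps>0$ for every $t_1\in(t_0,T]$.

Put $\omega=1+\M\alpha$. By Lemma \ref{strong} and the maximal theorem, $\omega\in L^3(I)$. Moreover $a\le\M a\le C\omega$ almost everywhere.

\medskip\noindent
\emph{Case (a).} By assumption, $\omega^2+\omega H\in L^1(I)$. Lemma \ref{key} with $s=1$ and $g=a$ gives
\[
\int_Jaq\le C\eps^2\int_J(\omega^2+\omega H)<\infty\,.
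\]
So Lemma \ref{mass} applies. Taking the supremum over $t\in J$, we find
\[
\eps^2\le C\eps^2\int_{t_0}^{t_1}(\omega^2+\omega H)\,.
\]
This is impossible when $t_1$ is close to $t_0$.

\medskip\noindent
\emph{Case (b).} The pair $(4,3)$ is admissible and $W^{s,3}\subset L^\infty$ for $s>1$. Hence $\alpha$ and $a$ belong to $L^4(I)$. It follows that $aq$ and $\alpha\|G\|_1$ are integrable on $J$, and Lemma \ref{mass} applies.

Let $0<\kappa\le1$ and define $r>0$ by $r^{s/2}=\kappa\eps$. In the cubic term of \eqref{massid}, we split
\[
\phi=\psi+\chi\,,\qquad\psi=\zeta+\U(t)P_rx\,,\qquad\chi=\U(t)(1-P_r)x\,.
\]
The constants below do not depend on $\kappa$.

We first treat $\psi$. The Cauchy-Schwarz inequality in the Fourier variable gives $\|\U(t)P_rx\|_\infty\le Cr^{(2s-3)/4}\|x\|_{H^s}$. Also $\|\U(t)P_rx\|_\infty\le\alpha(t)$. So $g(t)=\|\psi(t)\|_\infty$ satisfies both
\[
\M g\le C\omega\qquad\text{and}\qquad\M g\le C(\kappa\eps)^{1-\frac3{2s}}\le C\kappa^{-1}\eps^{1-\frac3{2s}}\,.
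\]
In \eqref{keyest}, we use the first bound for the term containing $\M a$ and the second for the term containing $H$. The value $s=s_0$ solves $4s-4+1-\frac3{2s}=0$. Hence
\begin{equation}\label{psi}
\int_J\int|\psi||w|^3\le C\eps^2\int_J\big(\omega^2+\kappa^{-1}H\big)\,.
\end{equation}

We next treat $\chi$. It satisfies $\|\chi\|_\infty\le2\alpha$ and $\|\chi\|_2\le r^{s/2}\|x\|_{H^s}\le C\kappa\eps$. Since $\chi$ is a free wave, \eqref{duh} gives
\[
\langle\chi(t),w(t)\rangle=-i\lambda\int_{t_0}^t\!\int\bar\chi\,G\,.
\]
To justify this, pair \eqref{duh} with $P_\rho\chi(t)\in H^2$ and let $\rho\to0$, with dominating function $2\alpha\|G\|_1$. Furthermore,
\[
\int|\chi|\,\big|G-|w|^2w\big|\le3\int|\chi|\big(|\phi||w|^2+|\phi|^2|w|\big)\le C\eps^2(\alpha a+a^2)\,.
\]
Therefore
\begin{equation}\label{chi}
\Big|\lambda\int_{t_0}^t\!\int\chi\,\bar w\,|w|^2\Big|\le C\kappa\eps^2+C\eps^2\int_J\omega^2\,.
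\end{equation}

Combining \eqref{massid}, \eqref{psi} and \eqref{chi}, and dividing by $\eps^2$, we arrive at
\[
1\le C\kappa+C\int_{t_0}^{t_1}\big(\omega^2+\kappa^{-1}H\big)\,.
\]
Choosing first $\kappa$ small and then $t_1$ close to $t_0$ gives a contradiction. Thus $t_0=T$ in both cases. \hfill$\square$

\section{Uniqueness for the Gross-Pitaevskii hierarchy}

\subsection{Proof of Theorem \ref{main}}

Apply Theorem \ref{principle}(i) in the interaction representation, and multiply the trajectories by $\U(t)$. We obtain a probability measure $\eta$ on Leray-type solutions of \eqref{NLS}. It satisfies \eqref{super}, and $u(0)$ has law $\mu_0$. In particular,
\begin{equation}\label{mean}
\int\|u(t)\|_{H^1}^2\,d\eta(u)\le E\qquad\text{for every }t\in I\,,
\end{equation}
and $u(0)\in H^1$ almost surely. It suffices to show that almost every $u$ is the strong solution.

\medskip\noindent
\emph{Case (ii).} The weight $b$ does not depend on the trajectory, and \eqref{mean} is uniform in time. So Tonelli's theorem gives
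\[
\int\!\int_I\M b(t)\,\|u(t)\|_{H^1}^2\,dt\,d\eta(u)\le E\int_I\M b<\infty\,.
\]
Since $\M\alpha_{u(0)}\le C_{u(0)}\M b$, condition (a) of Theorem \ref{nls} holds almost surely. Thus, for $\eta$-a.e.~$u$,
\begin{equation}\label{as}
u(t)=S_tu(0)\qquad\text{for all }t\in I\text{ with }t<T^*(u(0))\,.
\end{equation}
The assumption on the lifespan now gives \eqref{formula}.

\medskip\noindent
\emph{Case (i).} Write $\gamma_0^{(k)}=\sum_np_n\pr{x_n}$ with $p_n>0$. Then $x_n\in H^1$. The measure $\mu_0$ is carried by the circles $\{e^{i\theta}x_n\}$, and the $n$-th circle has mass at least $p_n$. The function
\[
b=\sum_n2^{-n}\frac{\alpha_{x_n}}{1+\|\alpha_{x_n}\|_{L^2(I)}}
\]
belongs to $L^2(I)$ and dominates each $\alpha_{x_n}$ up to a constant. So \eqref{as} holds as before. Together with \eqref{mean}, it gives $p_n\|S_tx_n\|_{H^1}^2\le E$ for all $t\in I$ with $t<T^*(x_n)$. The blow-up alternative forces $T^*(x_n)>T$, and \eqref{formula} follows.

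\medskip\noindent
\emph{Case (iii).} Here $\int\|u(t)\|_{H^{s_0}}^2\,d\eta$ is bounded on $I$. Hence $u(0)\in H^{s_0}$ and $u\in L^2(I,H^{s_0})$ almost surely, and Theorem \ref{nls}(b) applies. \hfill$\square$

\subsection{Arbitrary mixtures}

We end with a reformulation of the case left open.

\begin{prop}\label{equiv}
Let $\lambda\ge0$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] Every finite energy solution of \eqref{GP} on $I$ satisfies \eqref{formula}.
\item[(ii)] Every Leray-type solution $u:I\to X_1$ with $u(0)\in H^1$ is the strong solution.
\end{itemize}
\end{prop}

\begin{proof}
That (ii) implies (i) follows from the representation used above.

Assume (i), and let $u$ be as in (ii). Let $\phi$ be the strong solution on $\R$ with $\phi(0)=u(0)$, and extend $u$ by $\phi$ to negative times. Let $\eta$ be the law of $u(\cdot-\tau)$ with $\tau$ uniform in $I$. The corresponding solution
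\[
\gamma_t^{(k)}=\frac1T\int_{t-T}^t\pr{u(\tau)}\,d\tau
\]
has finite energy, with $E\le T^{-1}\int_{-T}^T\|u\|_{H^1}^2$. By (i), it is given by the same formula with $\phi$ in place of $u$. Differentiating in $t$, we get $|u(t)\rangle\langle u(t)|=|\phi(t)\rangle\langle\phi(t)|$ on $I$. So $u$ is bounded in $H^1$, and $u=\phi$ by Theorem \ref{nls}(a).
\end{proof}

\appendix
\section{Two results from measure theory}

\begin{thm}[{Superposition principle \cite[Thm.~7.1]{AT}}]\label{AT}
Let $(\nu_t)_{t\in I}$ be a narrowly continuous curve of probability measures on $\R^\N$. Let $c_j:I\times\R^\N\to\R$ be Borel functions with $\int_I\int|c_j|\,d\nu_t\,dt<\infty$ for each $j$. Assume that
\[
\frac d{dt}\int f\,d\nu_t=\int\sum_jc_j\,\partial_jf\,d\nu_t
\]
in the sense of distributions, for every $\mathscr C_b^1$ function $f$ of finitely many coordinates. Then there is a probability measure on $\mathscr C(I,\R^\N)$ with time marginals $\nu_t$, concentrated on curves whose coordinates are absolutely continuous and satisfy $\dot u_j=c_j(t,u)$ almost everywhere.
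\end{thm}

\begin{thm}[{Lusin; Jankov and von Neumann \cite[Thm.~21.10 and 18.1]{Kec}}]\label{JvN}
Let $X,Y$ be Polish spaces and let $Q\subset X\times Y$ be Borel. The projection $B$ of $Q$ on $X$ is universally measurable, and there is a universally measurable map $B\to Y$ whose graph lies in $Q$.
\end{thm}

\end{document}
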